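# Rank matching by volume and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Krishnamurthy and Jafar proved a rank-mismatch bound on the degrees of freedom (DoF) of the 2×2×2 MIMO interference channel. We prove this bound in full generality by computing the volume of one ellipsoid, without entropy or mutual information. We also replace their four-regime proof that the bound is tight for symmetric networks by a single self-contained linear scheme. The scheme does not use symmetry, so it determines the generic DoF region for all antenna numbers and all eight ranks.

## 1. Model and results

The model is that of [1]. Throughout, $i\in\{1,2\}$ indexes a user, $j\in\{1,2\}$ indexes a relay, $\bar i=3-i$ and $\bar j=3-j$. Source $i$ sends $X_i$, relay $j$ receives $Y_j$ and sends $U_j$, and destination $i$ receives $V_i$:

$$Y_j=F_{j1}X_1+F_{j2}X_2+Z_j,\qquad V_i=G_{i1}U_1+G_{i2}U_2+N_i .$$

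The noise entries are independent $\mathcal{CN}(0,1)$ variables. The matrices are known to all nodes and may vary with time. Their ranks
$$r_{ji}=\operatorname{rank}F_{ji},\qquad s_{ij}=\operatorname{rank}G_{ij}$$
are fixed, and their nonzero singular values are bounded away from $0$ and $\infty$.

A code of length $n$ carries independent uniform messages $W_i$ taking $2^{nR_i}$ values. It consists of encoders $W_i\mapsto X_i$, causal relay maps $Y_j\mapsto U_j$, and decoders $V_i\mapsto\hat W_i$. Each transmitter has expected energy at most $nP$. The DoF $d_i$ is the limit of the achievable rate $R_i$ divided by $\log P$ as $P\to\infty$.

Let $a_i$, $b_j^{\rm in}$, $b_j^{\rm out}$, $c_i$ be the largest ranks, over time, of
$$\begin{bmatrix}F_{1i}\\F_{2i}\end{bmatrix},\qquad [F_{j1}\ \ F_{j2}],\qquad \begin{bmatrix}G_{1j}\\G_{2j}\end{bmatrix},\qquad [G_{i1}\ \ G_{i2}].$$
These are the antenna numbers after redundant dimensions are discarded, written $M(\mathcal S_i)$, $M_r(\mathcal R_j)$, $M_t(\mathcal R_j)$, $M(\mathcal D_i)$ in [1].

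**Theorem 1 (the main theorem of [1]).** *For all such channels and all $i,j$,*
$$d_1+d_2\le a_i+b_j^{\rm in}-r_{ji}+s_{\bar i\bar j},\tag{1}$$
$$d_1+d_2\le b_{\bar j}^{\rm out}+c_{\bar i}+r_{ji}-s_{\bar i\bar j}.\tag{2}$$

To recover the form in [1], put $\alpha=a_i+b_j^{\rm in}$, $\beta=b_{\bar j}^{\rm out}+c_{\bar i}$ and $\delta=r_{ji}-s_{\bar i\bar j}$. Then
$$\min(\alpha-\delta,\ \beta+\delta)=\tfrac12(\alpha+\beta)-\left|\delta-\tfrac12(\alpha-\beta)\right|.$$

For tightness, let $\mathcal H$ be the set of all tuples $H=(F,G)$ of eight matrices with the prescribed sizes and ranks. Call the channels *generic* if the $H(t)$ are i.i.d. and every polynomial in the entries that is not identically zero on $\mathcal H$ is almost surely nonzero at $H(t)$. This covers the continuous distributions considered in [1]. Generic laws always exist: take products of Gaussian factors and condition on the singular value bounds. Applying the definition to minors shows that, almost surely, the ranks defining $a_i$ and $c_i$ equal their maxima over $\mathcal H$ at every time.

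**Theorem 2.** *Let relay $j$ have $b_j$ antennas, and put $e_{ij}=\min(r_{ji},s_{ij})$. For generic channels, the DoF region is almost surely the set of $d_1,d_2\ge0$ such that, for all $i,j$,*
$$d_1+d_2\le b_j+\min\big(a_i-r_{ji}+s_{\bar i\bar j},\ \ c_i-s_{ij}+r_{\bar j\bar i}\big),\tag{3}$$
$$d_i\le\min(a_i,\ c_i,\ e_{i1}+e_{i2}),\tag{4}$$
$$d_1+d_2\le b_j+\min(b_{\bar j},\ e_{1\bar j}+e_{2\bar j}).\tag{5}$$
*All these inequalities follow from Theorem 1 and the cut-set bound.*

**The symmetric case.** Suppose every node has $M$ antennas, all $r_{ji}=r$ and all $s_{ij}=s$. Then $a_i=\min(M,2r)$ and $c_i=\min(M,2s)$. Inequality (4) reads $d_i\le\min(M,2r,2s)$, which implies both (5) and $d_1+d_2\le M+r+s$. What remains of (3) is $d_1+d_2\le2M-|r-s|$. This is the region in Theorem 3 of [1]. Its largest sum is
$$\min(4r,\ 4s,\ 2M-|r-s|),$$
which gives Theorem 2 of [1].

### Previous proofs and what is new

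**The outer bound.** In [1], inequality (1) is proved by a nine-step entropy calculation that uses Fano's inequality and the Gaussian maximization of conditional entropy. Inequality (2) is proved by a separate genie argument, which reconstructs signals up to bounded noise and then reduces the noise.

Shomorony and Avestimehr [2] independently obtained similar bounds for single-antenna $K\times K\times K$ networks. They prove a generalized cut-set bound for deterministic networks, then transfer it to Gaussian networks using a separate approximation theorem. Kamath and Kim [3] give a related directed-information bound for noisy networks. All these arguments rest on information inequalities.

We keep the decoding order of the genie in [1], but choose side information that reproduces the received signals *exactly*, including their noise. For fixed messages, this side information is a volume-preserving image of the noise. One sphere-packing estimate, in the manner of Shannon [4], then proves both inequalities. The proof also applies at every block length and every fixed error probability below one.

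**Tightness.** The proof in [1] has four parameter regimes, each treated first for designed channels and then for generic ones. It combines routing, broadcasting, duality, the X-channel scheme of [5] and the aligned interference neutralization of [6]. The DoF region requires a further case analysis.

Our proof has one scheme and imports no multiuser coding theorem. Its interpolation step, Lemma 5, is the aligned network diagonalization idea of Shomorony and Avestimehr [7], restated for rank-constrained matrices and proved here. That idea builds on the dimension count of [8] and is related to the pairing of hops in [9]. The new ingredient is Lemma 4, which separates the cancellation of the two interference paths.

The case of full-rank matrices was settled in [7]. Tightness for arbitrary ranks was left open in [1], and I know of no later solution.

## 2. Proof of Theorem 1

By relabelling, take $i=2$ and $j=1$. Fix a code of length $n$, with $P\ge1$, that decodes $W=(W_1,W_2)$ correctly with probability at least $p>0$. Signals now denote whole blocks, and channel matrices are block diagonal over time. Write $^+$ for the pseudoinverse, and define

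$$
\begin{aligned}
A&=Y_1-F_{11}X_1&&=F_{12}X_2+Z_1,\\
A'&=Y_2-F_{21}X_1-F_{22}F_{12}^+A&&=F_{22}(I-F_{12}^+F_{12})X_2+Z_2-F_{22}F_{12}^+Z_1 .
\end{aligned}
$$

Define $B,B'$ in the same way on the second hop, replacing $F,X,Y,Z$ by $G,U,V,N$. Put
$$O=(Y_1,A',B,N_2)\ \text{ for (1)},\qquad O=(A,Z_2,V_1,B')\ \text{ for (2)},$$
and let $D$ be the right side of the inequality being proved. Then $O\in\mathbb C^L$, where $L/n$ is the total number of relay and destination antennas. We make three observations.

**(i) The messages can be decoded from $O$.** In the two cases, compute

$$Y_1\to U_1\xrightarrow{B}V_1\to W_1\to X_1\xrightarrow{Y_1,\,A'}Y_2\to U_2\xrightarrow{U_1,\,N_2}V_2\to W_2,$$
$$V_1\to W_1\to X_1\xrightarrow{A}Y_1\to U_1\xrightarrow{V_1,\,B'}V_2\to W_2 .$$

Unlabelled arrows are maps of the code. Labelled arrows are exact linear identities using the indicated signals. So this decoder is correct whenever the code is.

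**(ii) Given $W$, the density of $O$ is at most $1$.** The $k$th entry of $O$ is the $k$th entry of $(Z_1,Z_2,N_1,N_2)$ plus a function of $W$ and the earlier noises. For fixed $W$, the map from the noise to $O$ is therefore a composition of shears, and preserves volume by Fubini's theorem. The noise has density $\pi^{-L}e^{-\|z\|^2}\le1$.

**(iii) $O$ lies near a fixed subspace of dimension at most $nD$.** Apart from their additive noise terms, the signals lie in fixed subspaces with the following dimensions.

| Signal | $Y_1$ | $A'$ | $B$ | $A$ | $V_1$ | $B'$ |
|---|---|---|---|---|---|---|
| Dimension per slot, at most | $b_1^{\rm in}$ | $a_2-r_{12}$ | $s_{12}$ | $r_{12}$ | $c_1$ | $b_2^{\rm out}-s_{12}$ |

For $A'$ the subspace is $F_{22}(\ker F_{12})$, whose dimension is $\operatorname{rank}\left[\begin{smallmatrix}F_{12}\\F_{22}\end{smallmatrix}\right]-\operatorname{rank}F_{12}$. The same reasoning applies to $B'$. For either choice of $O$, the three table entries sum to $D$.

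Let $\Pi$ be the orthogonal projection onto the product of these subspaces, and put
$$q(o)=\|\Pi o\|^2/P+\|o-\Pi o\|^2 .$$
The channel matrices and their pseudoinverses have bounded norm. Hence $\mathbb E\,q(O)\le\gamma L$, with $\gamma$ independent of $n$, $P$ and the code.

**The volume count.** By Markov's inequality, $O$ lies outside the ellipsoid $\Omega=\{q\le2\gamma L/p\}$ with probability at most $p/2$. Partition $\Omega$ into the decoding regions $\Omega_w$ of (i). By (ii),
$$\frac p2\le\Pr(O\in\Omega_W)\le2^{-n(R_1+R_2)}\sum_w\operatorname{vol}\Omega_w=2^{-n(R_1+R_2)}\operatorname{vol}\Omega .$$
By (iii),
$$\operatorname{vol}\Omega\le P^{nD}\,\frac{(2\pi\gamma L/p)^L}{L!}\le P^{nD}\,(2\pi e\gamma/p)^L .$$
Thus $R_1+R_2-D\log P$ is bounded above by a constant independent of $n$ and $P$. This proves (1) and (2). ∎

## 3. Proof of Theorem 2

**Necessity.** Inequality (3) follows from Theorem 1. The standard cut-set bound [10] says that the total DoF of the messages separated by a cut is at most the largest rank of the channel across it. This gives (4). It also gives (5), except when one of $e_{1\bar j},e_{2\bar j}$ is a first-hop rank and the other a second-hop rank. The bound then needed is $d_1+d_2\le b_j+r_{\bar ji}+s_{\bar i\bar j}$ for some $i$. It follows from (3), since $a_i\le r_{ji}+r_{\bar ji}$.

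**Achievability.** The region is defined by integer bounds on $d_1$, $d_2$ and $d_1+d_2$, so its vertices are integral. By time sharing, it suffices to achieve an integer point $(d_1,d_2)$ of the region.

We first construct channels on which plain forwarding achieves this point in one slot. We then make the actual channels imitate them.

### 3.1 How much of each link to use

Set
$$f_{ji}=\min(r_{ji},\ d_i,\ s_{\bar i\bar j}+b_j-d_{\bar i}),\qquad g_{ij}=\min(s_{ij},\ d_i,\ r_{\bar j\bar i}+b_j-d_{\bar i}).$$
These integers are nonnegative, because $d_{\bar i}\le e_{\bar i\bar j}+b_j$ by (4). They satisfy
$$d_i-f_{ji}\le a_i-r_{ji},\qquad d_i-g_{ij}\le c_i-s_{ij},\tag{6}$$
$$f_{ji}+d_{\bar i}\le g_{\bar i\bar j}+b_j,\qquad g_{\bar ij}+d_i\le f_{\bar ji}+b_j,\tag{7}$$
$$\min(f_{1i},g_{i1})+\min(f_{2i},g_{i2})\ge d_i .\tag{8}$$

The formulas are symmetric in the two hops, so we check only the first halves of (6) and (7).

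For (6), the three possible values of $f_{ji}$ require, respectively, $d_i\le a_i$, $r_{ji}\le a_i$, and (3).

For (7), consider the three possible values of $g_{\bar i\bar j}$. The first is covered by the definition of $f_{ji}$, and the second by $f_{ji}\le r_{ji}\le b_j$. The third is covered by $f_{ji}\le r_{ji}$ together with $d_1+d_2\le b_1+b_2$.

For (8), write $\min(f_{ji},g_{ij})=\min(d_i,e_{ij},e'_j)$, where $e'_j=e_{\bar i\bar j}+b_j-d_{\bar i}\ge0$. Then (4) and (5) give
$$e_{i1}+e_{i2}\ge d_i,\qquad e'_j+e_{i\bar j}\ge d_i,\qquad e'_1+e'_2\ge b_1+b_2-d_{\bar i}\ge d_i .$$

### 3.2 Channels on which forwarding works

**Lemma 3.** *Let $F$ have $b$ rows, with its nonzero columns independent and indexed by $\mathcal I$. Let $G$ have $b$ columns, with its nonzero rows independent and indexed by $\mathcal J$. Then every matrix $E$ of the size of $GF$ supported on $\mathcal J\times\mathcal I$ equals $GTF$ for some $T$. If $\operatorname{rank}E\ge|\mathcal I|+|\mathcal J|-b$, then $T$ can be chosen invertible.*

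*Proof.* Delete the zero columns of $F$ and the zero rows of $G$. After changes of basis on the two sides of $T$, the product $GTF$ is the upper left $|\mathcal J|\times|\mathcal I|$ corner of $T$. This proves the first claim.

For the second, use row and column operations to reduce the prescribed corner to $\operatorname{diag}(I_\rho,0)$, where $\rho=\operatorname{rank}E$. Its $|\mathcal I|-\rho$ zero columns can be matched to distinct rows among the $b-|\mathcal J|$ rows below it. So the corner extends to a permutation matrix. ∎

**Lemma 4.** *Let $(F,G)\in\mathcal H$ attain the ranks $a_i$ and $c_i$. There are precoders $\Phi_i$ with $d_i$ columns, receive filters $\Psi_i$ with $d_i$ rows, and invertible $b_j\times b_j$ matrices $T_{ji}$ with the following property. For any four invertible $b_j\times b_j$ matrices $C_{ji}$, put*
$$\hat F_{ji}=C_{ji}T_{ji}F_{ji},\qquad \hat G_{ij}=G_{ij}C_{j\bar i}^{-1}.$$
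*Then each cross link $\sum_j\Psi_{\bar i}\hat G_{\bar ij}\hat F_{ji}\Phi_i$ is zero. The determinant of each direct link $\sum_j\Psi_i\hat G_{ij}\hat F_{ji}\Phi_i$ is a nonzero rational function of $C=(C_{ji})$.*

*Proof.* **Precoders and filters.** We choose $\Phi_i$ so that the first $f_{1i}$ columns of $F_{1i}\Phi_i$ are independent, the last $f_{2i}$ columns of $F_{2i}\Phi_i$ are independent, and all other columns of both products are zero.

Work in an $a_i$-dimensional complement of $\ker F_{1i}\cap\ker F_{2i}$. There the two kernels have dimensions $a_i-r_{ji}$, and each map is injective on the kernel of the other. Take the first $d_i-f_{2i}$ columns of $\Phi_i$ independent in $\ker F_{2i}$, and the last $d_i-f_{1i}$ independent in $\ker F_{1i}$. This is possible by (6), and the two groups do not overlap by (8). Choose the middle columns one at a time. Since $f_{ji}\le r_{ji}$, each choice need only avoid two proper subspaces.

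Transposing the construction gives $\Psi_i$ such that the first $g_{i1}$ rows of $\Psi_iG_{i1}$ are independent, the last $g_{i2}$ rows of $\Psi_iG_{i2}$ are independent, and all other rows are zero.

**Cross links.** The two matrices $F_{ji}\Phi_i$ share $f_{1i}+f_{2i}-d_i$ nonzero column positions. The two matrices $\Psi_{\bar i}G_{\bar ij}$ share $g_{\bar i1}+g_{\bar i2}-d_{\bar i}$ nonzero row positions. Let $E$ be a matrix of largest rank supported on these shared rows and columns. By (7), both counts are at least $f_{ji}+g_{\bar ij}-b_j$ for each $j$, and hence so is $\operatorname{rank}E$. Lemma 3 gives invertible $T_{ji}$ with
$$\Psi_{\bar i}G_{\bar ij}T_{ji}F_{ji}\Phi_i=(-1)^jE .$$
The matrices $C_{ji}$ cancel in the cross link, which therefore equals $-E+E=0$.

**Direct links.** By (8), the $d_i\times d_i$ identity is a sum of two diagonal matrices, supported on the first $\min(f_{1i},g_{i1})$ and the last $\min(f_{2i},g_{i2})$ positions. By Lemma 3, $\sum_j\Psi_iG_{ij}S_jF_{ji}\Phi_i=I$ for some $S_1,S_2$. Perturb the $S_j$ to be invertible while keeping this sum invertible. The sum is then the direct link for $C_{j\bar i}=I$ and $C_{ji}=S_jT_{ji}^{-1}$. ∎

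### 3.3 Imitating other channels

Let $\mathcal P_k$ be the space of functions on $\mathcal H$ given by polynomials of degree at most $k$ in the matrix entries. Its dimension grows at most polynomially in $k$. So for any $\varepsilon>0$ we can fix $k$ such that
$$m=\dim\mathcal P_k\quad\text{and}\quad m'=\dim\mathcal P_{k+1}\quad\text{satisfy}\quad m\ge(1-\varepsilon)m'.$$

Call a list of $\dim\mathcal P_k$ points of $\mathcal H$ a *$k$-grid* if arbitrary values at these points are interpolated by a unique member of $\mathcal P_k$. This condition is the nonvanishing of one determinant.

Independent generic points almost surely form a grid. Indeed, if some nonzero member of $\mathcal P_k$ vanishes at all points drawn so far, it is almost surely nonzero at the next point. So each new point lowers the dimension of the space of such members by one.

**Lemma 5.** *Let the actual channels $H(1),\dots,H(m')$ form a $(k+1)$-grid, and let $K^1,\dots,K^m$ be any $k$-grid. Ignoring noise, linear operations at the individual nodes turn these $m'$ uses of either hop into $m$ uses of that hop with channels $K^1,\dots,K^m$.*

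*Proof.* Consider the first hop; the second is identical. To send inputs $x_i^1,\dots,x_i^m$, source $i$ finds the vector $u_i$ with entries in $\mathcal P_k$ such that $u_i(K^\tau)=x_i^\tau$ for all $\tau$. It transmits $u_i(H(t))$ at time $t$.

Regard the channel matrices as functions of degree one on $\mathcal H$. Relay $j$ hears the values at $H(1),\dots,H(m')$ of
$$y_j=F_{j1}u_1+F_{j2}u_2,$$
whose entries lie in $\mathcal P_{k+1}$. It recovers $y_j$ by interpolation and evaluates it at $K^\tau$. The result is what it would have heard over the channel $K^\tau$ with inputs $x_1^\tau,x_2^\tau$. ∎

### 3.4 The scheme

Fix a $k$-grid $(F^\tau,G^\tau)$, $1\le\tau\le m$, whose points attain the ranks $a_i$ and $c_i$. Almost any sample from the channel law will do. Apply Lemma 4 to each point, with its own variables $C^\tau$. We require that

- the points $(\hat F^\tau,G^\tau)$ form a $k$-grid;
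- the points $(F^\tau,\hat G^\tau)$ form a $k$-grid;
- all direct links are invertible.

Each requirement asks that certain rational functions of $(C^1,\dots,C^m)$ be nonzero. None of these functions vanishes identically. The first requirement holds when every $C_{ji}^\tau=(T_{ji}^\tau)^{-1}$, the second holds when every $C^\tau_{ji}=I$, and Lemma 4 covers each direct link. Hence one choice of invertible matrices satisfies all three. Fix such a choice.

Divide time into blocks of $m'$ slots. By Lemma 5, the first hop imitates $\hat F^1,\dots,\hat F^m$ in each block. In the next block the relays forward the results, with the second hop imitating $\hat G^1,\dots,\hat G^m$. Use the precoders and filters of Lemma 4, and invert the direct links. Destination $i$ then obtains its own $md_i$ symbols per block, free of interference, plus Gaussian noise that is independent of the symbols and independent across blocks.

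It remains to control power and noise. All the linear maps are independent of $P$. All are uniformly bounded, except for interpolation from the actual channels. The norm of that map is almost surely finite and is i.i.d. across blocks. Choose a threshold that it exceeds with probability at most $\varepsilon$. Discard a block of data, keeping the relays silent, if the threshold is exceeded on either of its two hops. By the law of large numbers, almost surely an asymptotic fraction at least $1-2\varepsilon$ of the blocks survives.

On the surviving blocks the noise covariance is uniformly bounded. For large $P$, symbols whose power is a small fixed multiple of $P$ meet all the power constraints. Point-to-point Gaussian codes therefore give user $i$ at least
$$(1-2\varepsilon)\,\frac{m}{m'}\,d_i\ \ge\ (1-2\varepsilon)(1-\varepsilon)\,d_i$$
degrees of freedom. Letting $\varepsilon\to0$ along a sequence completes the proof. ∎
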